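\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\aW}{\mathring{W}}
\newcommand{\aX}{\mathring{X}}
\newcommand{\x}{\langle x\rangle}
\newcommand{\y}{\langle y\rangle}
\newcommand{\xmy}{\langle x-y\rangle}
\newcommand{\p}{{\rm p}}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Spatial asymptotics in the Navier-Stokes equation:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Topalov's theorem on the well-posedness, the spatial asymptotics, and the analyticity of solutions of the Navier-Stokes equation with initial data in a weighted Sobolev space on $\R^d$. The asymptotic part of a solution is a potential flow near infinity, so its interaction with itself can be absorbed into the pressure. As a result, the equation can be solved by one contraction argument in a finite dimensional extension of the weighted space, for all admissible weights and regularity exponents at once.
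\end{abstract}

\section{Introduction}\label{sec:introduction}
This paper concerns the behavior for large $|x|$ of solutions of the Navier-Stokes equation on $\R^d$, $d\ge 2$,
\begin{equation}\label{eq:NS}
\left\{
\begin{array}{l}
u_t+u\cdot\nabla u=\nu\Delta u-\nabla\p,\quad\Div u=0,\\
u|_{t=0}=u_0,
\end{array}
\right.
\end{equation}
with a fixed viscosity $\nu>0$. A continuous vector field $u$ is called a solution if \eqref{eq:NS} holds in the sense of distributions for some distribution $\p$, with $u\cdot\nabla u$ read as $\Div(u\otimes u)$. No condition is imposed on the pressure. The solutions constructed below are classical.

Fix $1<p<\infty$ and write $\x:=(1+|x|^2)^{1/2}$. For an integer $m\ge 0$ and $\delta\in\R$, let $W^{m,p}_\delta$ be the completion of $C_c^\infty(\R^d)$ with respect to
\[
\|f\|_{W^{m,p}_\delta}:=\sum_{|\alpha|\le m}\big\|\x^{\delta+|\alpha|}\partial^\alpha f\big\|_{L^p},
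\]
and let $L^p_\delta:=W^{0,p}_\delta$. The same symbols are used for vector and matrix valued functions. A circle, as in $\aW^{m,p}_\delta$, marks the closed subspace of divergence free vector fields. The number
\[
\kappa:=\delta+\frac{d}{p}
\]
is the rate of decay: for $m>\frac dp$ the elements of $W^{m,p}_\delta$ are $o(|x|^{-\kappa})$ at infinity. This and the other elementary facts that we need about these spaces are collected in Appendix \ref{ap:W}. We write $r:=|x|$, $\theta:=x/|x|\in\s^{d-1}$, and fix a smooth function $\chi=\chi(r)$ that equals $0$ for $r\le 1$ and $1$ for $r\ge 2$. Our purpose is to give a simple proof of the following result of Topalov \cite[Theorem 1.1]{Top}.

\begin{Th}\label{th:main}
Let $m>2+\frac dp$ and $\kappa\ge 0$. For every $\rho>0$ there is $T>0$ such that the following holds for all $u_0$ in the ball $B(\rho):=\big\{v\in\aW^{m,p}_\delta : \|v\|_{W^{m,p}_\delta}<\rho\big\}$.
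\begin{itemize}
\item[(a)] If $\kappa<d+1$, then \eqref{eq:NS} has exactly one solution
\[
u\in C\big([0,T],\aW^{m,p}_\delta\big)\cap C^1\big([0,T],\aW^{m-2,p}_\delta\big).
\]
\item[(b)] If $\kappa\ge d+1$, then \eqref{eq:NS} has exactly one solution of the form
\begin{equation}\label{eq:form}
u(t,x)=\chi(r)\sum_{d+1\le k\le\kappa}\frac{a_k(t,\theta)}{r^k}+f(t,x),
\end{equation}
where $k$ runs over integers, $a_k\in C^1\big([0,T],C(\s^{d-1},\R^d)\big)$, and
\[
f\in C\big([0,T],W^{m,p}_\delta\big)\cap C^1\big([0,T],W^{m-2,p}_\delta\big).
\]
Every component of $a_k(t)$ is the restriction to $\s^{d-1}$ of a homogeneous harmonic polynomial of degree $k-d+2$.
\end{itemize}
The map $u_0\mapsto u$ in (a), and the maps $u_0\mapsto f$ and $u_0\mapsto a_k$ in (b), are Lipschitz from $B(\rho)$ to the indicated spaces of curves. Furthermore, $u(t)\in\aW^{m,p}_\delta$ in (a), and $f(t)\in W^{m,p}_\delta$ and $a_k(t)\in C(\s^{d-1},\R^d)$ in (b), are analytic functions of $(t,u_0)\in(0,T)\times B(\rho)$.
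\end{Th}

We prove Theorem \ref{th:main} in Section \ref{sec:proof} by solving the equation directly in a space of vector fields of the form \eqref{eq:form}. To define this space, let
\[
K(x):=\frac{x}{|\s^{d-1}|\,|x|^d}
\]
be the gradient of the fundamental solution of the Laplacian, and consider the finite dimensional space of {\em multipoles}
\[
\M:=\mathop{\rm span}\big\{\chi\,\partial^\beta K : d+1\le d-1+|\beta|\le\kappa\big\}.
\]
In case (a) we have $\M=\{0\}$. By induction, $\partial^\beta K=P_\beta/r^{d+2|\beta|}$, where the components of $P_\beta$ are homogeneous polynomials of degree $|\beta|+1$. These polynomials are harmonic, since Euler's identity gives $0=\Delta\partial^\beta K=(\Delta P_\beta)/r^{d+2|\beta|}$ for $x\ne 0$. Hence
\begin{equation}\label{eq:harmonic}
\partial^\beta K=\frac{P_\beta(\theta)}{r^k},\qquad k=d-1+|\beta|,\qquad\deg P_\beta=k-d+2,
\end{equation}
so the elements of $\M$ are sums of the kind described in (b). Since $\x^{-k}\notin L^p_\delta$ for $k\le\kappa$, a look at the leading term shows that $\M\cap L^p_\delta=\{0\}$. We choose any norm on $\M$ and define the Banach spaces
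\[
X^\ell:=W^{\ell,p}_\delta\oplus\M,\qquad X:=X^m,\qquad Y:=W^{m-1,p}_{\delta+1}.
\]
There are bounded inclusions $X\subseteq W^{m,p}_{-d/p}\subseteq C_0$, where $C_0$ denotes the continuous vector fields that tend to zero at infinity, with the supremum norm.

At first sight $X$ is too small for the nonlinearity. If $a\in\M$, then in general $a\cdot\nabla a$ is of order $r^{-2d-3}$ and is not a multipole, so for large $\kappa$ it fits into neither summand. However, $a$ is curl free and divergence free for $r>2$, and therefore
\begin{equation}\label{eq:Bernoulli}
\Delta a=0\quad\text{and}\quad a\cdot\nabla a=\tfrac12\nabla(a\cdot a)\qquad\text{for } r>2.
\end{equation}
Thus the troublesome term is a gradient near infinity, and we move it into the pressure {\em before} making any estimate. Every term that is left either has compact support or contains the remainder $f$ as a factor. This leads to the following Proposition, proven in Section \ref{sec:pressure}. By a {\em bounded quadratic map} we mean the restriction of a bounded bilinear map to the diagonal.

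\begin{Prop}\label{prop:F}
Let $m>2+\frac dp$ and $\kappa\ge 0$. There are bounded quadratic maps $F_1:\aX\to X$ and $F_2:\aX\to Y$ such that, for every $u\in\aX$, the vector field $F(u):=F_1(u)+F_2(u)$ is divergence free and $F(u)+u\cdot\nabla u$ is a gradient.
\end{Prop}

The equation $u_t=\nu\Delta u+F(u)$ is then solved by Picard iteration in complex time, which gives existence, the form \eqref{eq:form}, Lipschitz dependence, and analyticity together. Uniqueness holds in a class that contains those in (a) and (b).

\begin{Prop}\label{prop:uniqueness}
Two solutions of \eqref{eq:NS} in $C([0,T],C_0)$ with the same initial data coincide.
\end{Prop}

\medskip

We close the Introduction with a discussion of earlier work. The only previous proof of the whole of Theorem \ref{th:main} that we know is the one in \cite{Top}. It starts from the theorem of McOwen and Topalov \cite{MT-NS} on well-posedness in asymptotic spaces with logarithmic terms and general coefficients on the sphere. The unwanted terms are then excluded by pulling back the vorticity along the flow, within a group of asymptotic diffeomorphisms, and by inverting the Laplacian as in the work \cite{MT-Euler} on the Euler equation. Integer values of $\kappa$ and exponents $m\le 4+\frac dp$ need two further approximation arguments. The proof below needs none of these results, and no singular integrals or resolvent estimates. Its estimates come from Taylor's formula and the inequalities of H\"older, Young, and Sobolev. Another construction, based on a Lie-Trotter formula, is given in \cite{MT-visc}. It covers $-\frac12<\kappa<d+1$ and requires eight additional derivatives of the data.

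The appearance of a term of order $r^{-d-1}$ goes back to \cite{DS,BM}. Brandolese and Vigneron \cite{BV} identified this term as a potential field and predicted that the higher order terms are gradients too. Kukavica and Reis \cite{KR} obtained expansions of arbitrary order for Schwartz data by means of the vorticity. Recently, Chen, Qian, and Xi \cite{CQX} expanded the kernel in the velocity equation and obtained, for well localized data, explicit multipole terms with an error $O(r^{-2d-1})$.

Several of our tools are borrowed. Subtracting a Taylor polynomial from the Newtonian kernel is the classical multipole expansion, used in weighted Sobolev spaces by McOwen \cite{McOwen}. Lemma \ref{lem:multipole} is an elementary relative of the results in \cite{McOwen} and \cite[Proposition B.1]{MT-Euler}; the latter already describes the range of $\Delta^{-1}$ as a finite dimensional extension of $W^{m,p}_\delta$. The lowest moments vanish by the same integration by parts as in \cite{MT-Euler,Top}. The iteration is that of Fujita and Kato \cite{FK}. Its use in a complex sector, and the fact that the heat flow gains a derivative at the cost of one power of the weight, are as in \cite{MT-NS}. Splitting off a field whose self-interaction is a gradient is familiar from the radial-energy decomposition of planar flows \cite{Chemin,MB}. Proposition \ref{prop:uniqueness} is known (cf.\ \cite[Chapter 11]{LR}), and the proof that we include is a form of the usual estimate of the Oseen kernel. Our contribution is to use \eqref{eq:Bernoulli} to close the iteration in $W^{m,p}_\delta\oplus\M$ at every order.

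\section{The pressure term}\label{sec:pressure}
This Section contains the proof of Proposition \ref{prop:F}. From now on functions may take complex values, and the dot product is complex bilinear. The letter $C$ denotes constants that may change from line to line.

Set $G:=\chi K$. Then $K-G$ is integrable and has compact support, while $G$ is smooth and
\begin{equation}\label{eq:G}
|\partial^\beta G(x)|\le C_\beta\,\x^{1-d-|\beta|}.
\end{equation}
The next Lemma assumes one more power of decay than scaling suggests. The nonlinearity supplies this extra power, and because of it integer values of $\kappa$ play no special role.

\begin{Lem}\label{lem:multipole}
Let $m\ge 1$ and $\kappa=\delta+\frac dp\ge 0$. For $h\in W^{m-1,p}_{\delta+2}$ set
\[
R_\kappa h:=G*h-\sum_{d-1+|\beta|\le\kappa}\mu_\beta(h)\,\partial^\beta G,\qquad
\mu_\beta(h):=\int_{\R^d}\frac{(-y)^\beta}{\beta!}\,h(y)\,dy,
\]
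where the sum may be empty. Then the functionals $\mu_\beta$ in the sum and the operator $R_\kappa:W^{m-1,p}_{\delta+2}\to W^{m,p}_\delta$ are bounded.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:multipole}]
By H\"older's inequality,
\begin{equation}\label{eq:Holder}
\int_{\R^d}\y^{\sigma-d}|h(y)|\,dy\le C\,\|h\|_{L^p_{\delta+2}}\qquad\text{for }\sigma<\kappa+2.
\end{equation}
Hence the $\mu_\beta$ are bounded, and so is $h\mapsto(G*h)(x)$, locally uniformly in $x$. It therefore suffices to estimate $R_\kappa h$ for $h\in C_c^\infty$. Integration by parts gives $\mu_\beta(\partial_jh)=\mu_{\beta-e_j}(h)$ if $\beta_j\ge 1$ and $\mu_\beta(\partial_jh)=0$ otherwise. Consequently $\partial^\alpha R_\kappa h=R_{\kappa+|\alpha|}\partial^\alpha h$. So we only need to treat $m=1$: the general case follows by applying this one to $\partial^\alpha h$, $|\alpha|\le m-1$, with $\delta+|\alpha|$ in place of $\delta$.

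Let $N:=\lfloor\kappa\rfloor$ and $n:=\max(0,N-d+2)$, and fix $s$ with $\kappa<s<N+1$. The kernel of $R_\kappa$ is
\[
L(x,y):=G(x-y)-\sum_{|\beta|<n}\frac{(-y)^\beta}{\beta!}\,\partial^\beta G(x).
\]
Put $L^*:=|L|+\x|\nabla_xL|$ and $q:=\y/\x$. It is enough to show that the kernel $L^*$ defines a bounded operator $L^p_{\delta+2}\to L^p_\delta$. We claim that
\begin{equation}\label{eq:kernel}
L^*(x,y)\le C\,\y^{1-d}q^s+C\,\y\,\xmy^{-d}\,{\bf 1}_{\{|x-y|\le\y/2\}}.
\end{equation}

If $|y|\le|x|/2$, then $q\le 1$, and Taylor's formula and \eqref{eq:G} give
\[
L^*\le C\,\y^n\x^{1-d-n}=C\,\y^{1-d}q^{d-1+n}.
\]
This implies \eqref{eq:kernel}, because $d-1+n\ge N+1>s$.

If $|y|>|x|/2$, then $q\ge\frac12$, and we estimate the terms of $L$ separately. The term with index $\beta$ contributes at most $C\y^{1-d}q^{d-1+|\beta|}\le C\y^{1-d}q^s$ to $L^*$, because $d-1+|\beta|\le N<s$. The term $G(x-y)$ contributes at most $C\y\xmy^{-d}$, because $\x$ and $\xmy$ do not exceed $3\y$. When $|x-y|>\y/2$, this is in turn at most $C\y^{1-d}\le C\y^{1-d}q^s$. The claim is proven.

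The first term in \eqref{eq:kernel} is a multiple of the rank one kernel $\x^{-s}\y^{s+1-d}$. It is bounded from $L^p_{\delta+2}$ to $L^p_\delta$, since \eqref{eq:Holder} applies with $\sigma=s+1$ and since $\x^{-s}\in L^p_\delta$ for $s>\kappa$. On the support of the second term we have $\frac12\y\le\x\le\frac32\y$ and $\xmy\le 2\y$, so that
\[
\x^\delta\,\y\,\xmy^{-d}\le C\,\xmy^{-d-1}\,\y^{\delta+2}.
\]
As $\x^{-d-1}\in L^1$, Young's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:F}]
For $u=f+a\in X$, with $f\in W^{m,p}_\delta$ and $a\in\M$, define
\begin{equation}\label{eq:gh}
g(u):=u\cdot\nabla u-\tfrac12\nabla(a\cdot a),\qquad
h(u):=\tr\big((\dd u)^2\big)-\tfrac12\Delta(a\cdot a),
\end{equation}
where $\dd u$ is the matrix of first derivatives of $u$. On any open set where $\Div u=0$ we have $h(u)=\Div g(u)$. In particular, by \eqref{eq:Bernoulli}, the smooth functions $g(a)$ and $h(a)$ vanish for $r>2$. Moreover,
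\[
g(u)=f\cdot\nabla u+a\cdot\nabla f+g(a),\qquad
h(u)=\tr\big(\dd f\,(\dd u+\dd a)\big)+h(a).
\]
Since $u,a\in W^{m,p}_{-d/p}$ and $\dim\M<\infty$, the product estimate in Proposition \ref{prop:W}\,(iii), with $\ell=m-1$, shows that
\begin{equation}\label{eq:gh-bounds}
g:X\to W^{m-1,p}_{\delta+1}\qquad\text{and}\qquad h:X\to W^{m-1,p}_{\delta+2}
\end{equation}
are bounded quadratic maps.

Now let $u\in\aX$ and write $g$, $h$ for $g(u)$, $h(u)$, so that $h=\Div g$ on $\R^d$. Set
\[
F_1(u):=G*h,\qquad F_2(u):=(K-G)*h-g,\qquad\text{so that}\quad F(u)=K*h-g.
\]
By \eqref{eq:gh-bounds} and Proposition \ref{prop:W}\,(iv), $F_2:\aX\to Y$ is a bounded quadratic map. The field $K*h$ is curl free and has divergence $h$. Indeed, this is true with any test function in place of $h$, and it extends to $W^{m-1,p}_{\delta+2}$ by continuity. Hence $\Div F(u)=0$, and $F(u)+u\cdot\nabla u=K*h+\frac12\nabla(a\cdot a)$ is a gradient.

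It remains to consider $F_1$. Since $\partial^\beta G-\chi\,\partial^\beta K\in C_c^\infty$, Lemma \ref{lem:multipole} shows that $F_1:\aX\to X$ is a bounded quadratic map, provided that the terms with $|\beta|\le 1$ drop out of the sum. Note that $g=O(r^{-\kappa-1})$ by \eqref{eq:gh-bounds}. The term with $\beta=0$ is present only if $\kappa\ge d-1$, and then $h$ is the divergence of the field $g=O(r^{-d})$. The terms with $|\beta|=1$ are present only if $\kappa\ge d$, and then
\[
x_jh=\Div\big(x_j\,g-u_j\,u+\tfrac12(a\cdot a)\,e_j\big),\qquad 1\le j\le d,
\]
is again the divergence of a field of order $O(r^{-d})$. In both cases $\mu_\beta(h)=0$ by the divergence theorem.
\end{proof}

\section{Proof of Theorem \ref{th:main} and Proposition \ref{prop:uniqueness}}\label{sec:proof}
We first record how the heat flow acts on $X$ and $Y$. For $\mathop{\rm Re}z>0$ let
\[
S(z)v:=\Gamma_z*v,\qquad\Gamma_z(x):=(4\pi\nu z)^{-d/2}e^{-|x|^2/(4\nu z)},
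\]
and let $S(0)$ be the identity. Denote by $\Sigma_T$ the closed sector
$\{z\in\C : |\mathop{\rm Im}z|\le\mathop{\rm Re}z,\ |z|\le T\}$.

\begin{Lem}\label{lem:heat}
There is $M\ge 1$ such that
\[
\|S(z)\|_{X\to X}\le M,\qquad\|S(z)\|_{Y\to X}\le M|z|^{-1/2},\qquad z\in\Sigma_1\setminus\{0\}.
\]
In both operator norms, $S$ is continuous on $\Sigma_1\setminus\{0\}$ and holomorphic in its interior. For every $v\in X$ we have $S(z)v\to v$ in $X$ as $z\to 0$ in $\Sigma_1$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:heat}]
For every $b\ge 0$, the explicit formula shows that $\x^b\Gamma_z$ and $\x^b\nabla\Gamma_z$ are holomorphic $L^1$-valued functions of $z$ for $\mathop{\rm Re}z>0$. By scaling, their norms on $\Sigma_1\setminus\{0\}$ are at most $C$ and $C|z|^{-1/2}$, respectively. Proposition \ref{prop:W}\,(iv) and the inequality
\[
\|w\|_{W^{m,p}_\delta}\le\|w\|_Y+\sum_{j=1}^d\|\partial_jw\|_Y
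\]
then give the bounds, the continuity, and the holomorphy of $S(z)$ as an operator from $W^{m,p}_\delta$ and from $Y$ to $W^{m,p}_\delta$.

If $v\in C_c^\infty+\M$, then $\Delta v\in C_c^\infty$ by \eqref{eq:Bernoulli}, and $\partial_z\Gamma_z=\nu\Delta\Gamma_z$ gives
\[
S(z)v=v+\nu\int_0^zS(\zeta)\Delta v\,d\zeta,\qquad z\in\Sigma_1.
\]
The integrand is bounded in $W^{m,p}_\delta$ and holomorphic. This proves the assertions on the finite dimensional summand $\M$. It also shows that $S(z)v\to v$ on a dense subspace of $X$, and hence on all of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For $0<T\le 1$ let $\E$ be the Banach space of continuous maps $\Sigma_T\to\aX$ that are holomorphic in the interior of $\Sigma_T$, with the supremum norm $\|\cdot\|$. We solve in $\E$ the equation
\begin{equation}\label{eq:Duhamel}
u=S(\cdot)u_0+\Phi(u),\qquad\Phi(u)(z):=\int_0^1z\,S\big((1-\tau)z\big)F\big(u(\tau z)\big)\,d\tau.
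\end{equation}
The heat flow commutes with the divergence. By Proposition \ref{prop:F} and Lemma \ref{lem:heat}, for each $0<\tau<1$ the integrand therefore belongs to $\E$ as a function of $z$, and its norm in $X$ is at most $C|z|^{1/2}(1-\tau)^{-1/2}\|u\|^2$. Dominated convergence and Morera's theorem give $\Phi(u)\in\E$. The same estimate for the underlying bilinear maps shows that $\Phi:\E\to\E$ is a bounded quadratic map and that
\[
\|\Phi(u)-\Phi(v)\|\le C_1\sqrt T\,\big(\|u\|+\|v\|\big)\,\|u-v\|,
\]
with $C_1$ independent of $T$.

Choose $T$ so that $8C_1M\rho\sqrt T\le 1$. Then $\Phi$ has Lipschitz constant at most $\frac12$ on the ball $\|u\|\le 2M\rho$. For any complex $u_0\in\aW^{m,p}_\delta$ of norm less than $\rho$ we have $\|S(\cdot)u_0\|\le M\rho$, so the right side of \eqref{eq:Duhamel} is a contraction of this ball into itself. Its fixed point $u(\cdot\,;u_0)$ satisfies
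\begin{equation}\label{eq:Lipschitz}
\|u(\cdot\,;u_0)-u(\cdot\,;v_0)\|\le 2M\,\|u_0-v_0\|_{W^{m,p}_\delta}.
\end{equation}
The Picard iterates, started at zero, are continuous polynomials in $u_0$ with values in $\E$, and they converge uniformly for $\|u_0\|_{W^{m,p}_\delta}<\rho$. Hence $u_0\mapsto u(\cdot\,;u_0)\in\E$ is holomorphic. By Cauchy's formula the evaluation $(z,u)\mapsto u(z)$ is holomorphic on $(\mathop{\rm int}\Sigma_T)\times\E$, so $u(z;u_0)\in\aX$ is jointly holomorphic in $(z,u_0)$. For real $u_0$ and real $z$ all iterates are real, and so is their limit. In particular, $(t,u_0)\mapsto u(t;u_0)$ is a real analytic map $(0,T)\times B(\rho)\to\aX$.

For $t\in[0,T]$, equation \eqref{eq:Duhamel} is Duhamel's formula, and it implies that
\begin{equation}\label{eq:evolution}
u_t=\nu\Delta u+F(u),\qquad u(0)=u_0,
\end{equation}
in the sense of distributions. By Proposition \ref{prop:F}, $u$ solves \eqref{eq:NS}. The operator $\Delta:X\to W^{m-2,p}_\delta$ is bounded because of \eqref{eq:Bernoulli}, and $F:\aX\to X^{m-2}$ is a bounded quadratic map. So the right side of \eqref{eq:evolution} lies in $C([0,T],X^{m-2})$, and
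\[
u\in C\big([0,T],\aX^m\big)\cap C^1\big([0,T],\aX^{m-2}\big).
\]
By \eqref{eq:Lipschitz} and \eqref{eq:evolution}, $u_0\mapsto u$ is Lipschitz from $B(\rho)$ to this space.

In case (a) we have $X^\ell=W^{\ell,p}_\delta$. In case (b), the splitting $X^\ell=W^{\ell,p}_\delta\oplus\M$ and \eqref{eq:harmonic} give the form \eqref{eq:form} and the statement about harmonic polynomials. Here $f(t)$ and $a_k(t)$ are the images of $u(t)$ under bounded linear maps, so they inherit its regularity in time, its Lipschitz dependence, and its analyticity.

Finally, every solution in the class described in (a) or (b), even with merely continuous coefficients $a_k$, belongs to $C([0,T],C_0)$. Uniqueness therefore follows from Proposition \ref{prop:uniqueness}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:uniqueness}]
Let $u$ and $v$ be the two solutions, and put $w:=u-v$ and $A:=u\otimes u-v\otimes v$. Then $\|A(t)\|_\infty\le C\|w(t)\|_\infty$. The operator $\Delta-\nabla\Div$ annihilates gradients and acts as $\Delta$ on divergence free fields. Applying it to the difference of the two equations, we find
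\[
(\partial_t-\nu\Delta)\Delta w=DA,\qquad D:=(\nabla\Div-\Delta)\Div.
\]
Since $w$ and $A$ are bounded, we may convolve this identity with $\Gamma_\tau$, $\tau>0$. Thus $\Delta S(\tau)w$ is a bounded solution of the heat equation with zero initial value and bounded source $DS(\tau)A$, and so
\[
\Delta S(\tau)w(t)=\int_0^tDS(\tau+t-s)A(s)\,ds.
\]
The operator $D$ is homogeneous of order three, whence $\|DS(\sigma)\|_{L^\infty\to L^\infty}\le C\sigma^{-3/2}$ for all $\sigma>0$. Since $w(t)\in C_0$, the field $S(\tau)w(t)$ tends uniformly to $w(t)$ as $\tau\to 0$ and to zero as $\tau\to\infty$. Therefore $w(t)=-\nu\int_0^\infty\Delta S(\tau)w(t)\,d\tau$, and
\[
\|w(t)\|_\infty\le C\int_0^t\!\!\int_0^\infty\frac{\|A(s)\|_\infty}{(\tau+t-s)^{3/2}}\,d\tau\,ds
\le C_2\int_0^t\frac{\|w(s)\|_\infty}{\sqrt{t-s}}\,ds.
\]
This forces $w=0$ on $[0,t_0]\cap[0,T]$, where $t_0>0$ is chosen so that $2C_2\sqrt{t_0}<1$. Repeating the argument finitely many times gives $w=0$ on $[0,T]$.
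\end{proof}

\begin{Rem}
The proof also identifies the asymptotic part $a(t)$ of the solution. Taking the $\M$-component of \eqref{eq:evolution}, with $h$ as in \eqref{eq:gh}, we get
\[
a(t)=\chi\sum_{d+1\le d-1+|\beta|\le\kappa}\partial^\beta K\,\int_0^t\mu_\beta\big(h(u(s))\big)\,ds.
\]
Moreover, the iteration works without change for any $u_0\in\aX$, so the solution can be restarted from $u(T)$ in the same space.
\end{Rem}

\appendix

\section{Basic properties of weighted Sobolev spaces}\label{ap:W}
The following facts are standard (cf.\ \cite{Bartnik}). We recall the proofs for completeness.

\begin{Prop}\label{prop:W}
Let $\ell\ge 0$ be an integer and let $\gamma,\gamma'\in\R$.
\begin{itemize}
\item[(i)] Every $f\in W^{\ell,p}_{\rm loc}$ with $\|f\|_{W^{\ell,p}_\gamma}<\infty$ belongs to $W^{\ell,p}_\gamma$.
\item[(ii)] If $\ell>\frac dp$, then $f\mapsto\x^{\gamma+\frac dp}f$ is a bounded map $W^{\ell,p}_\gamma\to C_0$.
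\item[(iii)] If $\ell>\frac dp$, then multiplication is a bounded bilinear map
$W^{\ell,p}_\gamma\times W^{\ell,p}_{\gamma'}\to W^{\ell,p}_{\gamma+\gamma'+\frac dp}$.
\item[(iv)] $\|\varphi*f\|_{W^{\ell,p}_\gamma}\le C\,\big\|\x^{|\gamma|+\ell}\varphi\big\|_{L^1}\,\|f\|_{W^{\ell,p}_\gamma}$.
\end{itemize}
\end{Prop}

\begin{proof}[Proof of Proposition \ref{prop:W}]
For (i), multiply $f$ by $1-\chi(r/R)$, let $R\to\infty$, and mollify.

For (ii) and (iii), let $f_0$ be the restriction of $f$ to $\{|x|<2\}$, and for $j\ge 1$ let $f_j(x):=2^{j(\gamma+d/p)}f(2^jx)$ on $\{\frac12<|x|<2\}$. By a change of variables, $\|f\|_{W^{\ell,p}_\gamma}^p$ is comparable to $\sum_{j\ge 0}\|f_j\|_{W^{\ell,p}}^p$. On these two fixed domains, the unweighted space $W^{\ell,p}$ with $\ell>\frac dp$ is an algebra and embeds into the bounded continuous functions. This gives (ii). It also gives (iii), since the rescaled pieces of a product, for the weight $\gamma+\gamma'+\frac dp$, are the products of the rescaled pieces of its factors.

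For (iv), use $\partial^\alpha(\varphi*f)=\varphi*\partial^\alpha f$, the inequality $\x^b\le 2^{|b|/2}\xmy^{|b|}\y^b$ with $b=\gamma+|\alpha|$, and Young's inequality.
\end{proof}

\end{document}
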